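\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}

\title{Real points of Higgs moduli spaces and 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the flat connections on a real curve which are invariant under the real structure with those which extend over a 3-manifold. Each real curve bounds a single 3-manifold over which all topologically trivial invariant connections extend, for all connected reductive groups at once. In rank at least three, we show using instanton Floer homology that some 3-manifold gives exactly the invariant connections if and only if the curve has no real points.
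\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a compact Riemann surface of genus $g>1$ and $G$ a connected complex reductive group. Through the Hitchin equations, flat $G$-connections on $\Sigma$ with reductive holonomy give points of the moduli space of $G$-Higgs bundles. An anti-holomorphic involution $f:\Sigma\to\Sigma$ acts on them by pullback. This is the real structure $i_2$ of Baraglia and Schaposnik \cite{BS14,BS16}, whose fixed point set is an $(A,B,A)$-brane. A second source of such branes is a \emph{filling} of $\Sigma$, by which we mean a compact connected oriented 3-manifold $N$ with $\partial N=\Sigma$: one takes the connections which extend to flat connections on $N$. In this paper we determine how the two constructions are related. We call a flat connection $\nabla$ on $\Sigma$, reductive or not, \emph{invariant} if $f^*\nabla\cong\nabla$.\\

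The starting point is the filling $M=(\Sigma\times[-1,1])/\tau$, where $\tau(x,t)=(f(x),-t)$. Every connection which extends over $M$ is invariant. Conversely, it is shown in \cite[Section 4.2]{BS16} that a fixed point $(V,\nabla)$ of $i_2$ with simple holonomy in $GL(m,\C)$ extends over $M$ exactly when $[V]\in\widetilde K^0_{\Z_2}(\Sigma)$ vanishes for one of the two lifts of $f$. (This is to be read for $f$ with fixed points. If $f$ is free, all invariant connections of rank $m$ extend, by Proposition \ref{prop:klein}.)

In Section \ref{sec:inv} we remove the $K$-theoretic obstruction by an explicit surgery on $M$. In Section \ref{sec:ext} we do the same for all groups simultaneously, with no assumption on the holonomy:\\

\noindent\textbf{Theorem \ref{thm:universal}} \textit{There is a filling $N_f$, depending only on $(\Sigma,f)$, such that for every connected complex reductive group $G$, an invariant flat $G$-connection extends over $N_f$ if and only if its underlying bundle is topologically trivial.}\\

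Topological triviality is necessary for extension over any filling, and it is automatic for $GL(m,\C)$ and for simply connected groups. One would now like a filling over which the invariant connections extend and no others do. It turns out that $M$ is essentially the only filling which produces no others. Call a filling \emph{standard} if it is homeomorphic, relative to $\Sigma$, to $M\#Y$ with $Y$ closed. The same connections extend over a standard filling as over $M$. In Section \ref{sec:rigid} we prove:\\

\noindent\textbf{Theorem \ref{thm:rigid}} \textit{Let $g\geq3$. Let $m\geq3$, or let $m=2$ and $\Sigma\setminus\Sigma^f$ be connected. A filling $N$ is standard if and only if every unitary flat connection of rank $m$ on $N$ restricts to a fixed point of $i_2$.}\\

Thus the $K$-theoretic condition of \cite{BS16} holds for every filling whose brane lies in the fixed point set. Section \ref{sec:traceless} contains a shorter argument, using non-reductive connections, which also applies in genus $2$. Together these results give:\\

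\noindent\textbf{Corollary \ref{cor:exact}} \textit{Let $m\geq3$. There is a filling over which precisely the invariant flat connections of rank $m$ extend if and only if $f$ has no fixed points. For $g\geq3$ the same is true if one considers only connections on $\Sigma$ with reductive holonomy.}\\

We do not settle the case of rank $2$ with $\Sigma\setminus\Sigma^f$ disconnected. In Section \ref{sec:two} we explain that it contains a problem about knot exteriors.\\

Later work on these real structures has described the fixed points and the topology of the fixed point sets \cite{BG15,BW20,SS26}. To our knowledge, the criterion of \cite{BS16} has remained the best result on their extension to 3-manifolds. For extension over a general 3-manifold see Sikora \cite{Sik12} and Cappell and Miller \cite{CM14}. For a single invariant connection and $G$ simply connected, the existence of some filling follows from the absence of torsion in the second homology of $G$ made discrete \cite{SW77}. The point of Theorem \ref{thm:universal} is that the filling depends on neither the connection nor the group. Its proof uses the description of almost commuting pairs by the alcove, as in Borel, Friedman and Morgan \cite{BFM02}. The rigidity theorems rest on the non-vanishing theorem of Kronheimer and Mrowka \cite{KM10}. Instanton homology is used in a similar spirit by Daemi and Scaduto \cite{DS25} to recover a mapping class from its action on a character variety.

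\section{Invariant connections}\label{sec:inv}

We fix notation for real surfaces and then treat the general linear group.

\subsection{Halves and meridians}\label{sec:halves}

The components of $\Sigma^f$ are circles, the \emph{ovals}, and they form the boundary of $F=\Sigma/f$. We say $f$ is \emph{separating} if $\Sigma\setminus\Sigma^f$ is disconnected, or equivalently if $F$ is orientable. Remove from $F$ an open collar of $\partial F$. If $F$ is non-orientable, also remove disjoint open M\"obius bands so as to leave a planar surface. The preimage in $\Sigma$ of what remains is a disjoint union $P\sqcup f(P)$, and we call $P$ a \emph{half} of $\Sigma$. It is connected, with $\chi(P)=1-g$ and $H_1(P,\Q)\cong H_1(F,\Q)\cong\Q^g$. The rest of $\Sigma$ consists of $f$-invariant annuli $A_1,\dots,A_k$. Each has an invariant core $\delta_j$, which is either an oval or a circle on which $f$ acts freely.\\

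Suppose that $f$ has fixed points. The preimage of a properly embedded arc in $F$ is a simple closed curve which is reversed by $f$ and bounds a disc in $M$. We call it a \emph{real meridian}. Choose $g$ disjoint arcs cutting $F$ into a disc, and let $c_1,\dots,c_g$ be their preimages. The corresponding discs cut $M$ into a ball. By Dehn's lemma, a filling in which all the $c_j$ are null-homotopic is therefore standard.

If $g\geq3$ and a half $P$ is given, we choose the arcs so that each $c_j$ misses some $\pi_1$-injective pair of pants in the interior of $P$. For orientable $F$, any arcs which cross the collar directly will do, as $P$ cut along one of them has Euler characteristic $2-g<0$. For non-orientable $F$, view $F$ as a disc with $g$ holes or crosscaps in a row. Take one arc from the outer boundary to each hole, and one which runs to each crosscap, through it, and back along a parallel path.

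\subsection{The general linear case}

By an \emph{involution} of a flat vector bundle $V$ on $\Sigma$ we mean a flat linear lift $\varphi$ of $f$ with $\varphi^2=1$.

\begin{lemma}\label{lem:lift}
Every invariant flat vector bundle $V$ has an involution $\varphi$. If $V$ is a flat $SL(2,\C)$-bundle with traceless holonomy along a real meridian, then every involution of $V$ has $\det\varphi=-1$.
\end{lemma}
\begin{proof}
Let $u$ be any flat lift of $f$. In the finite dimensional algebra of flat endomorphisms of $V$, the invertible element $u^2$ has a square root $v$ which is a polynomial in $u^2$. Then $\varphi=uv^{-1}$ is an involution.

For the second statement, $\det\varphi$ is a constant $\pm1$ in the flat trivialisation of $\det V$. Let $h:V_x\to V_{x'}$ be parallel transport along one half of the meridian, where $x,x'\in\Sigma^f$. The holonomy of the meridian is $h^{-1}\varphi_{x'}h\varphi_x^{-1}$. If $\det\varphi=1$ then $\varphi_x$ and $\varphi_{x'}$ are $\pm1$, and so is this holonomy.
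\end{proof}

Let $\Lambda\subset M$ be the link given by $\Sigma^f\times\{0\}$. The orientable interval bundle over the Klein bottle has fundamental group $\langle x,y\mid xyx^{-1}=y^{-1}\rangle$, and its boundary is a torus with basis $x^2,y$. Form a filling $\widehat M$ by replacing a tubular neighbourhood of each component of $\Lambda$ with this interval bundle, so that $y$ is glued to the meridian and $x^2$ to a longitude. If $f$ is free then $\widehat M=M$.

\begin{proposition}\label{prop:klein}
Every invariant flat vector bundle on $\Sigma$ extends over $\widehat M$.
\end{proposition}
\begin{proof}
Pull the bundle back to $\Sigma\times[-1,1]$ and use an involution to descend it to $M\setminus\Lambda$. Near a component of $\Lambda$, the holonomy $B$ of the meridian satisfies $B^2=1$ and commutes with the holonomy $A$ of the longitude. Send $y$ to $B$ and $x$ to a square root of $A$ which is a polynomial in $A$. The relation holds because this square root commutes with $B=B^{-1}$.
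\end{proof}

\section{Extension for reductive groups}\label{sec:ext}

For a general group neither of the square roots used above need exist. We work instead with the homology of the product of all the groups at once.

\subsection{Symbols}

In this section $H_2$ denotes the integral homology of a group made discrete. Oriented bordism agrees with homology in degree $2$. Hence a homomorphism $\rho:\pi_1(\Sigma)\to\Gamma$ extends over some filling if and only if $\rho_*[\Sigma]=0$ in $H_2(\Gamma)$.

Commuting elements $a,b\in\Gamma$ define a class $\{a,b\}\in H_2(\Gamma)$, the image of the fundamental class of the torus. This symbol is skew-symmetric and unchanged by simultaneous conjugation, and $\{\,\cdot\,,b\}$ is a homomorphism on the centraliser $Z_\Gamma(b)$. In particular
\begin{equation}\label{eq:comm}
\{a,b\}=0\quad\text{if $a$ is a product of commutators in }Z_\Gamma(b).
\end{equation}
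For a connected group $G$, the universal cover $\widetilde G$ defines a homomorphism $H_2(G)\to\pi_1(G)$. It sends $\rho_*[\Sigma]$ to the topological type of the flat bundle, and $\{a,b\}$ to the commutator $[\tilde a,\tilde b]$ of lifts.\\

Given a family of groups $G$, we write $\bG$ for their direct product and $\mathbf a\in\bG$ for a family of elements $a\in G$. To apply (\ref{eq:comm}) in $\bG$, the number of commutators must be bounded over the family. For this we use the theorem that every element of a connected complex semisimple group is a single commutator \cite{Ree64}. Set $G'=[G,G]$, $G_{\rm ab}=G/G'$ and $G_{\rm ad}=G/Z(G)$.

\begin{lemma}\label{lem:adjoint}
For any family of connected complex reductive groups, the natural map $H_2(\bG)\to H_2(\bG_{\rm ad})\oplus H_2(\bG_{\rm ab})$ is injective, and $H_2(\bG_{\rm ab})$ is torsion-free.
\end{lemma}
\begin{proof}
The map $\bG\to\bG_{\rm ad}\times\bG_{\rm ab}$ is onto, with central kernel $\prod Z(G')$. By Ganea's exact sequence \cite{Gan68}, its kernel on $H_2$ is generated by the symbols $\{\mathbf z,\mathbf x\}$ with $\mathbf z\in\prod Z(G')$ and $\mathbf x\in\bG$. Write $\mathbf x=\mathbf x'\mathbf s$ with $\mathbf x'\in\prod G'$ and $\mathbf s$ central. Both $\mathbf x'$ and $\mathbf z$ are commutators, so $\{\mathbf z,\mathbf x'\}=\{\mathbf z,\mathbf s\}=0$ by (\ref{eq:comm}). As $\bG_{\rm ad}$ is perfect, the K\"unneth formula gives the first claim. The second holds because $H_2(\bG_{\rm ab})$ is the exterior square of a divisible abelian group, and so is a rational vector space.
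\end{proof}

\subsection{The universal filling}

\begin{theorem}\label{thm:universal}
There is a filling $N_f$, depending only on $(\Sigma,f)$, such that for every connected complex reductive group $G$, an invariant flat $G$-connection extends over $N_f$ if and only if its underlying bundle is topologically trivial.
\end{theorem}
\begin{proof}
If $\rho$ extends over a filling then $\rho_*[\Sigma]=0$, so the bundle is trivial. For the converse, take one $G$ from each isomorphism class and consider the family of all pairs $(G,\rho)$ with $\rho:\pi_1(\Sigma)\to G$ invariant and topologically trivial. This gives $\boldsymbol\rho:\pi_1(\Sigma)\to\bG$, and it suffices to prove that $\boldsymbol\rho_*[\Sigma]=0$. Since $f$ reverses orientation and preserves $\boldsymbol\rho$ up to conjugacy, $2\boldsymbol\rho_*[\Sigma]=0$. By Lemma \ref{lem:adjoint} we may pass to $\bG_{\rm ad}$. So from now on each $G$ in the family is simple and adjoint.

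The group $Z=\pi_1(G)$ is then finite abelian with at most two generators. Centralisers of semisimple elements of $\widetilde G$ are connected \cite{Ste68}. Thus for semisimple $b\in G$, the map $a\mapsto[\tilde a,\tilde b]$ gives an injection
\begin{equation}\label{eq:components}
Z_G(b)/Z_G(b)^0\hookrightarrow Z.
\end{equation}

\emph{Step 1: reduction to tori.} Let $T_f$ be the mapping torus of $f$. By invariance each $\rho$ extends to $\psi:\pi_1(T_f)\to G$. The suspension flow has period $2$, and its orbits define a central element $\zeta\in\pi_1(T_f)$. Put $z=\psi(\zeta)$, so that $\psi$ takes values in $H=Z_G(z)$.

Enlarge a half $P$ until its boundary is $\delta_1\cup\dots\cup\delta_k$. The image of $P\times[0,1]$ in $T_f$ is a homology between $\Sigma$ and the union of the mapping tori of the $f|_{\delta_j}$. The fundamental group of the $j$th torus has a basis whose second element is a square root of $\zeta$ if $\delta_j$ is an oval, and is $\zeta$ otherwise. Therefore
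\begin{equation}\label{eq:tori}
\boldsymbol\rho_*[\Sigma]=\sum_{j=1}^k\{\mathbf a_j,\mathbf b_j\},\qquad\text{where }\ \mathbf b_j^2=\mathbf z\ \text{ or }\ \mathbf b_j=\mathbf z.
\end{equation}
Put $e_j=[\tilde a_j,\tilde b_j]\in Z$. Topological triviality means that $e_1\cdots e_k=1$.\\

\emph{Step 2: the choice of $\psi$.} Given $v\in Z(H)$, we may multiply $\psi$ by $v^{\deg}$, where $\deg:\pi_1(T_f)\to\Z$ is the projection. This replaces $z$ by $zv^2$. Taking $v=\exp(-\frac12\log z_u)$, with $z_u$ the unipotent part of $z$, makes $z$ semisimple. Among the extensions with $z$ semisimple, choose one for which $H$ has the largest dimension and, subject to this, the most components.

Let $R$ and $S$ be the identity components of the centres of $H^0$ and $H$. By (\ref{eq:components}), two elements $h_1,h_2$ generate $H/H^0$. Decomposing the Lie algebra of $R$ under this finite group shows that $H^0=KS$, where
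\[
K=[H^0,H^0]\cdot[h_1,R]\cdot[h_2,R]
\]
is a closed subgroup with $K\cap S$ finite. Every element of $K$ is a product of three commutators in $H$. Now $z\in H^0$, since $z$ lies in a maximal torus. So a further modification with $v\in S$ gives $z\in K$. The new $z$ is semisimple and its centraliser contains $H$, hence equals $H$ by maximality. It lies in the finite group $K\cap Z(H)$, so $z$ and the $b_j$ have finite order.

If $\mathbf k\in\prod K$ and $\mathbf s\in\prod S$, then $\{\mathbf k,\mathbf z\}=0$ and $\{\mathbf z,\mathbf s\}=0$ by (\ref{eq:comm}). Thus $\{\,\cdot\,,\mathbf z\}$ vanishes on $\prod H^0$. It follows that
\begin{equation}\label{eq:identity}
\{\mathbf x,\mathbf b_j\}=0\qquad\text{for all }\ \mathbf x\in\textstyle\prod Z_G(b_j)^0.
\end{equation}
Indeed, suppose $\mathbf b_j^2=\mathbf z$. By the Jordan decomposition $x=x_1^2x_2^2$ with $x_1,x_2\in Z_G(b_j)^0\subset H^0$, and then $\{\mathbf x,\mathbf b_j\}=\{\mathbf x_1,\mathbf z\}+\{\mathbf x_2,\mathbf z\}=0$.\\

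\emph{Step 3: a common second entry.} Fix a maximal torus $T\subset G$ and a closed alcove $\mathcal A$. Each element of finite order in $\widetilde G$ is conjugate to $\exp\xi$ for a unique $\xi\in\mathcal A$. The group $Z$ acts on $\mathcal A$ by affine maps $\xi\mapsto w_e\xi+\omega_e$, where $\exp\omega_e=e^{-1}$ and $e\mapsto w_e$ is a homomorphism to the Weyl group \cite[Section 3]{BFM02}. This action fixes the barycentre $\xi_0$. Let $b_0\in T$ be the image of $\exp\xi_0$. We also fix a Chevalley basis, which gives a lift $n_\alpha$ of each root reflection in the corresponding rank one subgroup. The $n_\alpha$ generate a group $\mathcal N$ which preserves the Chevalley lattice, so the elements of $\mathcal N\cap T$ have square $1$.

Conjugate each pair $(a_j,b_j)$ so that $\tilde b_j=\exp\xi_j$ with $\xi_j\in\mathcal A$. As $\tilde b_j$ is conjugate to $e_j\tilde b_j$, the point $\xi_j$ is fixed by $e_j$. Hence $w_{e_j}$ fixes $\eta_j=\xi_j-\xi_0$, and is a product of reflections in roots which vanish on $\eta_j$. Let $n_j\in\mathcal N$ be the product of their lifts. Write $b_j=b_0t_j$, where $t_j\in T$ is the image of $\exp\eta_j$.

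The element $n_j$ commutes with $b_j$, $b_0$ and $t_j$, and $[\tilde n_j,\tilde b_j]=e_j$. By (\ref{eq:components}) and (\ref{eq:identity}) we get $\{\mathbf a_j,\mathbf b_j\}=\{\mathbf n_j,\mathbf b_j\}$. Moreover $n_j$ lies in a connected semisimple subgroup centralising $t_j$, so $\{\mathbf n_j,\mathbf t_j\}=0$ by (\ref{eq:comm}). Now (\ref{eq:tori}) becomes
\[
\boldsymbol\rho_*[\Sigma]=\sum_{j=1}^k\{\mathbf n_j,\mathbf b_0\}=\{\mathbf n,\mathbf b_0\},\qquad n=n_1\cdots n_k.
\]
Since $e_1\cdots e_k=1$, we have $n\in\mathcal N\cap T$. Choosing $r\in T$ with $r^2=b_0$, we conclude that $\{\mathbf n,\mathbf b_0\}=\{\mathbf n^2,\mathbf r\}=0$.
\end{proof}

\section{Traceless holonomy}\label{sec:traceless}

To show that a filling carries connections which are not invariant, we need flat connections on an arbitrary 3-manifold. Gauge theory provides them.

\subsection{An existence result}

Let $Y$ be a closed, oriented, irreducible 3-manifold, and $\omega\subset Y$ an oriented link having intersection number $1$ with some closed oriented surface. By \cite[Theorem 7.21]{KM10}, the instanton homology of $Y$ for the bundle dual to $\omega$ is non-zero (see also \cite[Section 2]{GSZ23} for this formulation). Consequently there is a flat $SU(2)$-connection on $Y\setminus\omega$ with holonomy $-1$ around every meridian of $\omega$. Kronheimer and Mrowka use tori meeting $\omega$ once to obtain traceless representations of knot groups, and the same idea gives the following.

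\begin{proposition}\label{prop:traceless}
Let $X$ be a compact oriented 3-manifold and $\gamma_1,\dots,\gamma_n\subset\partial X$ disjoint simple closed curves, none of which is null-homotopic in $X$. Then $X$ has a flat $SU(2)$-connection with traceless holonomy along every $\gamma_j$.
\end{proposition}
\begin{proof}
Let $R$ be the complement in $\partial X$ of open annuli around the $\gamma_j$. Flat connections can always be glued along spheres and discs. We may therefore cut $X$ along essential spheres and along compressing discs for $R$, cap off boundary spheres, and treat each piece separately. This reduces us to the case where $X$ is connected and irreducible, $R$ is incompressible and $n\geq1$. Adding a parallel curve if necessary, we may take $n$ even.

Let $D=X\cup_RX'$ be the double along $R$. It is irreducible, and its boundary consists of tori $T_j\supset\gamma_j$. These are incompressible, since $D$ is not a solid torus. So the double $Y$ of $D$ is closed and irreducible. Join the $T_j$ in pairs by $n/2$ disjoint arcs in $X'\setminus R$, and double the arcs to obtain a link $\omega\subset Y$. This link misses $X$ and meets each $T_j$ once. Take a flat connection on $Y\setminus\omega$ as above. On the punctured torus $T_j\setminus\omega$, the holonomies of $\gamma_j$ and of a dual curve have commutator $-1$. The holonomy of $\gamma_j$ is thus conjugate to its negative.
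\end{proof}

\subsection{An obstruction in rank three}

Suppose that all flat bundles of rank $m$ on a filling are invariant on $\Sigma$. Then so are those of smaller rank, as one sees by adding a trivial bundle and using the Krull--Schmidt theorem. The same remark applies to unitary flat bundles.

\begin{theorem}\label{thm:three}
Suppose that $f$ has fixed points, and let $g\geq2$ and $m\geq3$. A filling $N$ is standard if and only if every flat connection of rank $m$ on $N$ is invariant on $\Sigma$.
\end{theorem}
\begin{proof}
The inclusion $\Sigma\to M$ is homotopic to its composition with $f$, which gives one direction. For the other, suppose that $N$ has the stated property and is not standard. Some real meridian $c$ is then not null-homotopic in $N$. By Proposition \ref{prop:traceless} there is a flat $SU(2)$-bundle $V$ on $N$ with traceless holonomy along $c$. Let $\varphi$ be an involution of $V|_\Sigma$.

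We have $H^0(\Sigma,V)=H^2(\Sigma,V)=0$, so $\mathcal H=H^1(\Sigma,V)$ has dimension $4g-4$. The cup product and the determinant give a non-degenerate symmetric form on $\mathcal H$. By Poincar\'e--Lefschetz duality the image $\mathcal L\subset\mathcal H$ of $H^1(N,V)$ satisfies $\mathcal L=\mathcal L^\perp$. Each $x\in\mathcal L$ defines a flat extension $0\to V\to E_x\to\C\to0$ on $\Sigma$ which extends over $N$, and is therefore invariant. An isomorphism $f^*E_x\cong E_x$ must preserve the rank $2$ subbundle. Hence $\varphi x$ is the image of $x$ under an automorphism of $V|_\Sigma$.

We claim that $\varphi$ can be chosen to act as the identity on $\mathcal L$. If $V|_\Sigma$ is irreducible, every non-zero vector of $\mathcal L$ is an eigenvector of $\varphi$, so one of $\pm\varphi$ will do. Otherwise $V|_\Sigma=L\oplus L^{-1}$, where $L$ has holonomy $i$ along $c$. Since $f$ reverses $c$, the involution $\varphi$ exchanges the summands, while automorphisms preserve them. So each $x=(x_1,x_2)\in\mathcal L$ has $x_2\in\C^*\varphi x_1$. The linear maps $x\mapsto x_2$ and $x\mapsto\varphi x_1$ on $\mathcal L$ are thus injective and pointwise proportional, and $x_2=\lambda\varphi x_1$ for a constant $\lambda\neq0$. Multiplying $\varphi$ by $\lambda$ on $L$ and by $\lambda^{-1}$ on $L^{-1}$ proves the claim.

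By Lemma \ref{lem:lift}, $\det\varphi=-1$. As $f$ reverses orientation, $\varphi$ preserves the form on $\mathcal H$, and its eigenspaces $\mathcal H^\pm$ are orthogonal. From $\mathcal L\subset\mathcal H^+$ we get $\mathcal H^-\subset\mathcal L^\perp=\mathcal L$, so $\mathcal H^-=0$. But $\varphi$ is traceless on the fibres over $\Sigma^f$, so by the Lefschetz formula it is traceless on $\mathcal H$. This gives $\dim\mathcal H^-=2g-2>0$, a contradiction.
\end{proof}

\section{Rigidity in the moduli space}\label{sec:rigid}

The non-split bundles $E_x$ do not have reductive holonomy, so Theorem \ref{thm:three} says nothing yet about branes in the moduli space. To use only unitary connections, we first find a product region inside the filling.

In Sections \ref{sec:incomp}--\ref{sec:mobius} we make the following assumptions: $g\geq3$; either $m\geq3$, or $m=2$ and $f$ is non-separating; and $N$ is an irreducible filling on which all unitary flat bundles of rank at most $m$ are invariant on $\Sigma$. We write $\iota:\Sigma\to N$ for the inclusion and let $P$ be any half.

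\subsection{Incompressibility}\label{sec:incomp}

\begin{lemma}\label{lem:incomp}
We have $\iota_*f_*=\iota_*$ on $H_1(\Sigma,\Q)$, and $\iota_*$ is injective on $H_1(P,\Q)$. The surfaces $P$ and $f(P)$ are incompressible in $N$.
\end{lemma}
\begin{proof}
The first statement is the hypothesis in rank $1$. It shows that $\iota_*$ factors through $H_1(F,\Q)\cong H_1(P,\Q)\cong\Q^g$. The second follows because $\iota_*$ has rank $g$.

Suppose that an essential curve in $P$ bounds a disc $D\subset N$. The curve is null-homologous in $P$, so it bounds a subsurface $P_1\subset P$ of positive genus. Hence $f$ is separating and $m\geq3$. Choose unitary flat line bundles $L_j$ on $N$, for $j\in\Z_3$, which are pairwise non-isomorphic on $P_1$. Cut their sum along $D$ and reglue it by a cyclic permutation. On $\Sigma$ the result is a sum of line bundles $E_j$, where $E_j$ is $L_{j+1}$ on $P_1$ and $L_j$ elsewhere. As the $L_j$ are invariant, $f^*E_j$ is $L_j$ on $P_1$ and $L_{j+1}$ on $f(P_1)$. An isomorphism $f^*E_j\cong E_l$ would require both $j=l+1$ and $l=j+1$. So the reglued bundle is not invariant, a contradiction. The same argument applies to the half $f(P)$.
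\end{proof}

\subsection{The product region}\label{sec:product}

In this subsection a \emph{curve} is an essential simple closed curve, and $i(a,b)$ is the geometric intersection number. Since $\chi(P)\leq-2$, there is a non-peripheral curve separating $P$. Together with its image under a high power of a pseudo-Anosov map, it fills $P$.

For any non-peripheral separating curve $b\subset P$, let $C_b$ be $P\times[0,1]$ with a 2-handle attached along $b\times\{1\}$. We identify $P$ with $P\times\{0\}$ and put $N[b]=N\cup_PC_b$. A flat $SU(2)$-connection on $N[b]$ has trivial holonomy along $b$, and hence along $f(b)$. Proposition \ref{prop:traceless} therefore gives
\begin{equation}\label{eq:handle}
f(b)\text{ is null-homotopic in }N[b].
\end{equation}
We shall need two standard facts about $C_b$.

\begin{lemma}\label{lem:body}
\textup{(1)} A curve in $P$ which is null-homotopic in $C_b$ is isotopic to $b$.

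\textup{(2)} If non-isotopic curves $a,a'\subset P$ bound an embedded annulus in $C_b$, then $i(a,b)=0$.
\end{lemma}
\begin{proof}
Collapsing $b$ turns $P$ into a wedge of two surfaces, and $\pi_1(C_b)$ is the free product of their fundamental groups. If a curve meets $b$ minimally and non-trivially, each of the arcs into which $b$ cuts it becomes a simple loop bounding no disc. The curve is then a non-trivial cyclically reduced word. A curve disjoint from $b$ can bound a disc in one of the two surfaces only if it is parallel to $b$. This proves (1).

For (2), suppose $i(a,b)>0$. The annulus $B$ is then incompressible by (1). Let $D\subset C_b$ be the disc bounded by $b$. Arrange that $\partial B$ meets $b$ minimally and that $B\cap D$ consists of arcs. No arc is inessential in $B$, since an outermost one would make one of the simple loops above null-homotopic. Compressing $B$ along an outermost subdisc of $D$ thus gives a disc bounded by a band sum of $a$ and $a'$. The band sum is essential, because $a$ and $a'$ are not isotopic, so by (1) it is isotopic to $b$. But it can be made disjoint from $a$.
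\end{proof}

The next step uses a theorem of Wu \cite[Theorem 1]{Wu92}, which sharpens a result of \cite[Section 2.4]{CGLS87}. Let $X$ be an orientable 3-manifold, $T\subset\partial X$ a torus, and $S\subset\partial X\setminus T$ an incompressible surface. If $S$ compresses after two Dehn fillings of $T$ whose slopes have distance greater than $1$, then $X$ contains an incompressible annulus with one boundary component in $S$ and the other in $T$.

\begin{lemma}\label{lem:annulus}
Every non-peripheral curve $a\subset P$ is joined by an annulus in $N$ to a curve $a^*\subset P\sqcup f(P)$ which is not isotopic to $a$ in $P\sqcup f(P)$.
\end{lemma}
\begin{proof}
Choose a non-peripheral separating curve $b$ with $i(a,b)>0$. Let $X$ be the exterior of the knot $a$ in $N[b]$, with new boundary torus $T$. Then $X$ is obtained by gluing $N$ to $C_b$ along the complement $P_a\subset P$ of an annulus around $a$. By Lemmas \ref{lem:incomp} and \ref{lem:body}(1), $P_a$ is incompressible on both sides. Hence $\pi_1(N)$ injects into $\pi_1(X)$, and $f(P)$ is incompressible in $X$. Surgery on $a$ with coefficient $1/n$, relative to the framing given by $P$, yields $N[b_n]$, where $b_n$ is obtained from $b$ by $n$ Dehn twists along $a$. By (\ref{eq:handle}), $f(P)$ compresses in all of these. Wu's theorem gives an incompressible annulus $B\subset X$ from $T$ to $f(P)$. We arrange that $\partial B$ meets $\partial P_a$ minimally, and remove the trivial circles of $B\cap P_a$.

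Any arc of $B\cap P_a$ has both ends on $T$. An outermost arc would cut off a disc in $N$ or $C_b$ whose boundary, viewed in $P$, crosses $a$ once. This boundary would be a non-separating curve, contrary to Lemma \ref{lem:incomp} or Lemma \ref{lem:body}(1). So there are no arcs. The end of $B$ on $T$ is therefore parallel to $a$, and $P_a$ cuts $B$ into annuli, each lying in $N$ or $C_b$. Starting from $T$, take the first of these whose far end is not a curve in $P$ isotopic to $a$. It exists because $B$ ends on $f(P)$, and it lies in $N$ by Lemma \ref{lem:body}(2).
\end{proof}

\begin{proposition}\label{prop:product}
There is an embedding $P\times[0,1]\subset N$ which meets $\Sigma$ exactly in $P\times\{0,1\}$, with $(x,0)=x$ and $(x,1)=f(x)$.
\end{proposition}
\begin{proof}
Put $S=P\sqcup f(P)$. The characteristic pair theorem \cite[Chapter V]{JS79} provides a submanifold $W\subset N$ meeting $\Sigma$ in a $\pi_1$-injective subsurface $S_W\subset S$, with the following properties. Each component of $W$ is either an interval bundle meeting $\Sigma$ in its horizontal boundary, or a Seifert fibre space meeting $\Sigma$ in a union of fibres. Every $\pi_1$-injective annulus in $(N,S)$ which is not homotopic into $S$ is homotopic, as a map of pairs, into $(W,S_W)$.

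By Lemma \ref{lem:annulus}, every non-peripheral curve in $P$ can be homotoped into $S_W$. So $S_W\cap P$ has no non-peripheral boundary curve, and after an isotopy $P$ is a component of $S_W$. The component $W_0$ of $W$ containing it is an interval bundle, since $\chi(P)<0$.

Suppose that $W_0$ is twisted. Then $P$ double covers its non-orientable base, with covering involution $\sigma$. Let $a\subset P$ be the preimage of a one-sided curve, so that $a$ is non-peripheral and $\sigma(a)=a$. The annulus of Lemma \ref{lem:annulus} is homotopic into $W_0$. So $a^*$ is homotopic in $P$ to $a$ or $\sigma(a)$, a contradiction. Thus $W_0=P\times[0,1]$. Its other end is a $\pi_1$-injective copy of $P$ in $f(P)$, which after an isotopy is all of $f(P)$. Define an orientation-preserving homeomorphism $h$ of $P$ by $f(x)=(h(x),1)$. It remains to show that $h$ is isotopic to the identity.

Let $b$ be non-peripheral and separating. In $N[b]$, the union of $W_0$ with the 2-handle is a copy of $C_b$, attached to the rest of $N$ along $\partial P\times[0,1]$. These annuli are $\pi_1$-injective on both sides, so this copy of $C_b$ is $\pi_1$-injective in $N[b]$. By (\ref{eq:handle}) and Lemma \ref{lem:body}(1), $h(b)$ is isotopic to $b$. Since two such curves fill $P$, the mapping class of $h$ has finite order, and we may represent it by a periodic map. By Lemma \ref{lem:incomp} this map acts trivially on $H_1(P,\Q)$, so its Lefschetz number is $\chi(P)<0$. A non-trivial orientation-preserving periodic map has only fixed points of index $1$. Hence the map is the identity.
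\end{proof}

\subsection{The M\"obius bands}\label{sec:mobius}

Suppose that $f$ is non-separating, so that $P$ is planar. Choose a basepoint $x\in P$ and boundary loops $\ell_1,\dots,\ell_{g+1}$ generating $\pi_1(P)$ with $\ell_1\cdots\ell_{g+1}=1$. We regard $\pi_1(P)$ as a subgroup of $\pi_1(N)$, and also of $\pi_1(\Sigma\setminus\Sigma^f)$, which has index $2$ in $\pi_1(F\setminus\partial F)$.

Let $A_j$ be an annulus on which $f$ acts freely. The core of the M\"obius band $A_j/f$ gives an element $y_j\in\pi_1(F\setminus\partial F)$ with $y_j^2=\ell_j$. Lift $y_j$ to a path from $x$ to $f(x)$, and return along $\{x\}\times[0,1]$. This defines $\mu_j\in\pi_1(N)$. The loops $\mu_j,\ell_j$ come from a basis for the fundamental group of the torus $T_j=A_j\cup(\partial_jP\times[0,1])$.

\begin{lemma}\label{lem:mobius}
We have $\mu_j^2=\ell_j$ in $\pi_1(N)$.
\end{lemma}
\begin{proof}
The annuli $\partial P\times[0,1]$ split $\pi_1(N)$ as a graph of groups with cyclic edge groups and a free vertex group $\pi_1(P)$. A non-abelian subgroup of $\pi_1(P)$ fixes a unique vertex of the Bass--Serre tree. Its centraliser in $\pi_1(N)$ therefore lies in $\pi_1(P)$, and is trivial.

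Take $j=1$ and write $y=y_1$, $\mu=\mu_1$. Proposition \ref{prop:product} gives
\begin{equation}\label{eq:conj}
\iota_*(y\gamma y^{-1})=\mu\,\iota_*(\gamma)\,\mu^{-1}
\end{equation}
for all $\gamma\in\pi_1(P)$. Now slide the second hole of $P$ once around the first M\"obius band. This is a homeomorphism of $F$, supported on the side of the curve $\ell_1\ell_2$ containing these two holes, which acts by $y\mapsto y\ell_2$ and $\ell_2\mapsto(y\ell_2)^{-1}\ell_2^{-1}(y\ell_2)$. It produces another half $P'$, whose fundamental group contains $(y\ell_2)^2$, $\ell_3$ and $\ell_4$. By Proposition \ref{prop:product} for $P'$, equation (\ref{eq:conj}) holds on $\pi_1(P')$ with some $\mu'$ in place of $\mu$. Then $\mu^{-1}\mu'$ centralises $\ell_3$ and $\ell_4$, so $\mu'=\mu$.

It follows that (\ref{eq:conj}) holds for $\gamma=(y\ell_2)^2\ell_2^{-1}\ell_1^{-1}=y\ell_2y^{-1}$. Combining this with the case $\gamma=\ell_2$ gives $\ell_1\ell_2\ell_1^{-1}=\mu^2\ell_2\mu^{-2}$. The case $\gamma=\ell_1$ shows that $\mu$ commutes with $\ell_1$. So $\ell_1^{-1}\mu^2$ centralises $\ell_1$ and $\ell_2$, and is trivial.
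\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thm:rigid}
Let $g\geq3$. Let $m\geq3$, or let $m=2$ and $\Sigma\setminus\Sigma^f$ be connected. A filling $N$ is standard if and only if every unitary flat connection of rank $m$ on $N$ restricts to a fixed point of $i_2$.
\end{theorem}
\begin{proof}
Standard fillings have this property, as in Theorem \ref{thm:three}. For the converse we may discard closed connected summands and assume that $N$ is irreducible. Fix a half $P$ and a product region as in Proposition \ref{prop:product}.

If $f$ is free, then $M$ is obtained from $P\times[0,1]$ and a collar of $\Sigma$ by attaching solid tori along the $T_j$, with meridians $\mu_j^2\ell_j^{-1}$. By Lemma \ref{lem:mobius} these curves are null-homotopic in $N$. The components of the complement of the product region are $\pi_1$-injective, so the curves bound discs there. Irreducibility then gives $N\cong M$ relative to $\Sigma$.\\

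Suppose now that $f$ has fixed points and $N$ is not standard. By Section \ref{sec:halves} there are a real meridian $c$ which is not null-homotopic in $N$ and a $\pi_1$-injective pair of pants $Q\subset P$ disjoint from it. By Lemma \ref{lem:incomp} and Proposition \ref{prop:traceless}, there is a flat $SU(2)$-bundle $V$ on $N$ with traceless holonomy along $c$ and the three components of $\partial Q$. Three commuting traceless elements of $SU(2)$ cannot have product $1$, so $V|_P$ is irreducible.

Let $\varphi$ be an involution of $V|_\Sigma$, and let $\theta_V:V|_P\to V|_{f(P)}$ be parallel transport along the intervals of $P\times[0,1]$. Schur's lemma gives $\varphi=\lambda\theta_V$ on $P$ for a constant $\lambda$. Since $\det\theta_V=1$, Lemma \ref{lem:lift} gives
\begin{equation}\label{eq:lambda}
\lambda^2=-1.
\end{equation}

If $f$ is non-separating, choose $A_j$ on which $f$ acts freely. The pair $(V|_\Sigma,\varphi)$ descends to $F\setminus\partial F$, and its holonomy along $y_j$ is $\lambda^{-1}$ times the holonomy of $V$ along $\mu_j$. As $y_j^2=\ell_j$ and $\mu_j^2=\ell_j$, we get $\lambda^2=1$, contradicting (\ref{eq:lambda}).

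If $f$ is separating then $m\geq3$. Choose unit imaginary quaternions $u,v$ with inner product $1-\sqrt2$. The quaternions $(1+u)/\sqrt2$, $(1+v)/\sqrt2$ and their product all have real part $1/\sqrt2$, so they act on $\mathbb R^3$ as quarter turns. They define a unitary flat bundle $U$ of rank $3$ on $Q$ whose boundary holonomies have eigenvalues $i,-i,1$. Quarter turns about distinct axes have no common complex eigenvector, so $U$ is irreducible. The holonomies of $V\oplus\C$ along $\partial Q$ have the same eigenvalues. We can therefore glue $U$ on $Q\times[0,1]$ to $V\oplus\C$ on the rest of $N$, and obtain a unitary flat bundle $E$.

By hypothesis $E|_\Sigma$ has an involution $\varphi_E$. As $E|_P$ is irreducible, $\varphi_E=\kappa\theta_E$ on $P$ for a constant $\kappa$. Over the invariant annulus $A_1$ we have $E=V\oplus\C$, and along $A_1\cap P$ we have $\varphi_E=\kappa\lambda^{-1}\varphi\oplus\kappa$. Both sides are flat, so this equality holds on all of $A_1$. Squaring gives $\kappa^2\lambda^{-2}=\kappa^2=1$, which again contradicts (\ref{eq:lambda}).
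\end{proof}

\begin{corollary}\label{cor:exact}
Let $m\geq3$. There is a filling over which precisely the invariant flat connections of rank $m$ extend if and only if $f$ has no fixed points. For $g\geq3$ the same is true if one considers only connections on $\Sigma$ with reductive holonomy.
\end{corollary}
\begin{proof}
If $f$ is free, $M$ is such a filling by Proposition \ref{prop:klein}. Otherwise such a filling would be standard, by Theorem \ref{thm:three} or Theorem \ref{thm:rigid}. Let $L$ be a unitary flat line bundle on $\Sigma$ with non-trivial holonomy along the non-separating real meridian $c_1$. Then $L\oplus f^*L\oplus\C^{m-2}$ is unitary and invariant, but extends over no standard filling.
\end{proof}

\section{Rank two}\label{sec:two}

Some restriction on the genus or rank is needed in Theorem \ref{thm:rigid}. Let $N$ be $T^2\times[0,1]$ with a 1-handle joining its two ends, and let $f$ be the reflection of its genus $2$ boundary which exchanges the ends. A unitary flat bundle of rank $2$ on $N$ splits over each end as a sum of the same two line bundles. At a point of the oval this gives two ordered orthogonal splittings of the fibre $\C^2$. Any two such splittings are exchanged by a unitary map, so the bundle is invariant on $\Sigma$. Yet $N$ is not standard, since the image of $\pi_1(\Sigma)$ in $\pi_1(N)$ contains $\Z^2$.\\

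We do not know whether Theorem \ref{thm:rigid} holds for $g=2$ and $m\geq3$, or for $g\geq3$, $m=2$ and $f$ separating. The last case has the following difficulty. Suppose that $f$ is separating with one oval. Replace a neighbourhood of $\Lambda\subset M$ by a 3-manifold $X$ with torus boundary, and let $y\in\pi_1(X)$ be the class of the meridian of $\Lambda$. As $\Lambda$ bounds the orientable surface $F$ in the interior of $M$, there are flat line bundles on $M\setminus\Lambda$ which are trivial on $\Sigma$ and have any given holonomy along $y$. It follows that a flat bundle on the new filling is invariant on $\Sigma$ whenever its holonomy along $y^2$ is scalar. Rigidity in rank $2$ would thus imply that, whenever $y\neq1$, some representation $\pi_1(X)\to U(2)$ is non-scalar on $y^2$. Proposition \ref{prop:traceless} gives only a representation sending $y^2$ to $-1$.

\end{document}
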